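\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}{\operatorname{\mathbb{P}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}

\title{Pattern avoidance in a fixed conjugacy class of $S_n$:\\ stretched exponentials for long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Permutations without peaks can be counted exactly in each conjugacy class of $S_n$. Stanley asked for the number of $n$-cycles avoiding a single pattern of length three. We prove that this number is $4^{n-o(n)}$ for all six patterns, and that it is $4^n\exp(-n^{1/3+o(1)})$ for $123$ and $321$. In every case the correction to $4^n$ decays faster than any power of $n$, so no P-recursive integer sequence gives the count, even up to a polynomial factor. For almost all longer patterns we show that the avoiding $n$-cycles have the full Stanley--Wilf growth rate. The main tool is a determinant identity that reduces the counting of cycles to a mixing estimate for a network of riffle shuffles.
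\end{abstract}

\section{Introduction}

A permutation $\pi\in S_n$ \emph{contains} a pattern $\tau\in S_k$ if some $k$ entries of $\pi(1)\cdots\pi(n)$ are in the same relative order as $\tau$. Otherwise it \emph{avoids} $\tau$, and we write $\pi\in\Av_n(\tau)$. For example, the $5$-cycle $24153$ contains $231$ and avoids $321$. Patterns are read from the one-line notation and the conjugacy class is read from the cycles, and it is usually hard to control both at once.

The main exception is the descent set. Gessel and Reutenauer \cite{GR} enumerated permutations by descent set and cycle type, Diaconis, McGrath and Pitman \cite{DMP} connected this with riffle shuffles, and Diaconis, Fulman and Holmes \cite{DFH} found the generating function for peaks in a conjugacy class. Such formulas led to central limit theorems in arbitrary classes, due to Kim and Lee \cite{KL} for descents and to Fulman, Kim and Lee \cite{FKL} for peaks. The paper \cite{FKL} starts from the question of which other statistics can be described exactly together with the cycle type.

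The central limit theorems have since been extended to general pattern counts, without exact formulas, by F\'eray and Kammoun \cite{FK} and Dubach \cite{Du}. An exact formula gives more, since it also reaches the extreme values of a statistic. The lowest coefficient of \cite[(1.1)]{FKL} says that among the $2^{n-1}$ permutations with no peak, the number of $n$-cycles is
\begin{equation}\label{eq:unimodal}
\frac1{2n}\sum_{d\mid n,\ d\text{ odd}}\mu(d)2^{n/d}\sim\frac{2^{n-1}}n .
\end{equation}

Having no peak is the same as avoiding both $132$ and $231$. A first test of the question above is therefore to forbid only one pattern. Let $Z_n(\tau)$ be the number of $n$-cycles in $\Av_n(\tau)$. Stanley asked for $Z_n(\tau)$ when $\tau$ has length three; see \cite[Section 1]{ET}. Earlier work around this problem includes the following.
\begin{enumerate}
\item Archer and Elizalde \cite{AE}, B\'ona and Cory \cite{BC} and Huang \cite{Hu} study cycles that avoid several patterns at once.
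\item Elizalde and Troyka \cite{ET} count cycles avoiding $123$ or $321$ in consecutive positions, which is a condition on the descent set.
\item Laudone \cite{La} characterizes the $321$-avoiding cycles and bounds their growth rate.
\item Hoffman, Rizzolo and Slivken \cite{HRS} show that a random $231$-avoiding permutation has of order $n^{1/4}$ fixed points.
\end{enumerate}
We know of no earlier determination of the exponential growth rate of $Z_n(\tau)$ for a pattern of length three. We determine it for all six patterns, and we show that no formula of the shape \eqref{eq:unimodal} exists for any of them.

\subsection{Main results}

Recall that $|\Av_n(\tau)|$ is the Catalan number, of order $4^nn^{-3/2}$, for every $\tau\in S_3$. By analogy with \eqref{eq:unimodal}, one might expect $Z_n(\tau)$ to have order $4^nn^{-5/2}$. Only the exponential part of this guess is correct. A sequence is \emph{P-recursive} if it satisfies a nontrivial linear recurrence with polynomial coefficients.

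\begin{theorem}\label{thm:main}
Let $\tau\in S_3$. Then $Z_n(\tau)^{1/n}\to4$. Moreover, there is no P-recursive integer sequence $(b_n)$ and constant $j$ such that $n^{-j}\le b_n/Z_n(\tau)\le n^j$ for all large $n$. In particular, $Z_n(\tau)$ is not P-recursive.
\end{theorem}

The theorem also excludes a formula for $nZ_n(\tau)$ made of a P-recursive integer main term and exponentially smaller terms, as in \eqref{eq:unimodal}. It follows from the next theorem. Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\begin{theorem}\label{thm:tech}
For all large $n$,
\begin{align}
e^{-Cn^{1/3}\log^{12}n}&\le 4^{-n}Z_n(\tau)\le e^{-cn^{1/3}} &&\text{if }\tau\in\{123,321\},\label{eq:mono}\\
e^{-Cn^{3/4}\log n}&\le 4^{-n}Z_n(\tau)\le e^{-cn^{1/7}} &&\text{if }\tau\in\{132,213,231,312\}.\label{eq:nonmono}
\end{align}
\end{theorem}

For any pattern $\tau$, the Stanley--Wilf limit $L(\tau)=\lim|\Av_n(\tau)|^{1/n}$ exists and is finite \cite{Ar,MT}. Our last result covers a proportion $1-\frac2{k(k-1)}$ of the patterns of length $k$. It also treats other conjugacy classes.

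\begin{theorem}\label{thm:general}
Let $\tau\in S_k$, where $k\ge3$ and $\{\tau(1),\tau(k)\}\ne\{1,k\}$, or let $\tau=321$. Then $Z_n(\tau)^{1/n}\to L(\tau)$. If in addition $\tau$ is not a direct sum of two shorter patterns, then $|\mathcal C_n\cap\Av_n(\tau)|^{1/n}\to L(\tau)$ for every sequence of conjugacy classes $\mathcal C_n\subseteq S_n$ with $o(n)$ cycles.
\end{theorem}

We do not determine the stretched exponent in \eqref{eq:nonmono}, nor the growth rate for the excluded patterns of length at least four.

Section 2 gives a short construction behind Theorem \ref{thm:general}, and Section 3 proves the upper bounds. Section 4, which is the heart of the paper, proves the lower bound in \eqref{eq:mono} and assembles the theorems.

\section{Exponential growth rate of pattern-avoiding cycles}

The direct sum $\pi\oplus\rho$ places $\rho$ to the right of and above $\pi$. The skew sum $\pi\ominus\rho$ places it to the right and below. Write $\iota_d$ and $\delta_d$ for the increasing and decreasing permutations of length $d$.

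\begin{lemma}\label{lem:blocks}
Let $\tau\in S_k$, where $k\ge3$ and $\{\tau(1),\tau(k)\}\ne\{1,k\}$. If $d\ge2$ and $n\ge d^3+3d$, then
\[
Z_n(\tau)\ge|\Av_d(\tau)|^{\,n/d-d^2-3}.
\]
\end{lemma}

\begin{proof}
Inversion and conjugation by $\delta_n$ preserve cycle type, and no pattern is both a direct sum and a skew sum. So we may assume that one of the two cases below holds. Put $M=\binom d2$. Every element of $S_d$ is a product of $M$ factors $\gamma_j$, each of which is the identity or an adjacent transposition.

\emph{Case 1: $\tau$ is not a direct sum and $\tau(1)\ne k$.} Avoidance of $\tau$ is then preserved by direct sums and by $\pi\mapsto1\ominus\pi$. Write $n=(1+M+m)d+e$ with $0\le e<d$. For arbitrary $\pi_j\in\Av_d(\tau)$, the permutation
\[
\sigma=\delta_d\ominus(\gamma_1\oplus\cdots\oplus\gamma_M\oplus\pi_1\oplus\cdots\oplus\pi_m\oplus\iota_e)
\]
avoids $\tau$. Since $\sigma(i)<i$ for $i>d$, every cycle meets $\{1,\dots,d\}$. The first return map to this set is $\gamma_1\cdots\gamma_Mg$, where $g\in S_d$ does not depend on the $\gamma_j$. Choose the $\gamma_j$ so that this is a $d$-cycle. Then $\sigma$ is an $n$-cycle, and we have found $|\Av_d(\tau)|^m$ of them.

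\emph{Case 2: $\tau$ is not a skew sum and $\tau(1)\ne1$.} Avoidance is now preserved by skew sums and by $\pi\mapsto1\oplus\pi$. Write $n=(2m+1)d+e+e'$ with $0\le e+e'<2d$ and $e-e'\in\{0,1\}$. For $\pi_j,\pi_j'\in\Av_d(\tau)$, let
\[
\sigma=\pi_1\ominus\cdots\ominus\pi_m\ominus\delta_e\ominus\bigl(\iota_d\oplus(\delta_{e'}\ominus\pi'_m\ominus\cdots\ominus\pi'_1)\bigr).
\]
Let $E_j$ and $E_j'$ be the $j$th intervals of length $d$ from the left and from the right. For $j\le m$, the permutation $\sigma$ maps $E_j$ to $E_j'$ by $\pi_j$, and $E_j'$ to $E_{j+1}$ by $\pi_j'$.

The remaining positions form three intervals, of lengths $e$, $d$ and $e'$. The middle one is mapped to $E_1$. No point of either of the other two is mapped into its own interval, and a round trip from the first to the third and back increases the position by $d$. Hence every cycle meets $E_1$. The first return map is $g\pi_m'\pi_m\cdots\pi_1'\pi_1$ for a fixed $g\in S_d$.

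For $j\le M$ take $\pi_j'=\delta_d$ and $\pi_j=\delta_d\gamma_j$. These are skew sums of copies of $1$ and $12$, so they avoid $\tau$. Whatever the other $2(m-M)$ blocks are, the $\gamma_j$ can again be chosen to make $\sigma$ an $n$-cycle.
\end{proof}

\section{Upper bounds for patterns of length three}

In this section we show that a pattern-avoiding permutation is very unlikely to have no short cycle.

\subsection{The monotone patterns}

Let $a,b\in\{0,1\}^n$ have the same number of ones. For $\epsilon\in\{0,1\}$, let $\pi_{a,b}$ send the position of the $u$th letter $\epsilon$ of $a$ to the position of the $u$th letter $\epsilon$ of $b$. This is an inverse riffle shuffle followed by a riffle shuffle. The permutations obtained in this way are the unions of two increasing subsequences, that is, the elements of $\Av_n(321)$.

Let $A_\epsilon(x)$ and $B_\epsilon(x)$ count the letters $\epsilon$ among the first $x$ letters of $a$ and $b$. We call $h=A_1-B_1=B_0-A_0$ the \emph{height}. Each $\pi\in\Av_n(321)$ has a \emph{canonical} pair $(a,b)$, in which $a$ marks the $i$ with $\pi(i)>i$. The height of this pair is nonnegative.

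\begin{lemma}\label{lem:upmono}
For large $n$, at most $4^ne^{-cn^{1/3}}$ elements of $\Av_n(321)$ have no $2$-cycle, and at most $4^ne^{-cn^{1/3}}$ elements of $\Av_n(123)$ have no $4$-cycle.
\end{lemma}

\begin{proof}
For $321$, put $p=2$ and write $\sigma=\pi_{a,b}$. For $123$, put $p=4$ and write $\sigma(i)=n+1-\pi_{a,b}(i)$. In both cases use the canonical pair. In the second case, let $a',b'$ be obtained by reversing and complementing $a,b$, and use primes for all objects built from them. Then $\sigma(n+1-i)=\pi_{a',b'}(i)$ and $h'(x)=h(n-x)$. In the first case set $h'=0$ and ignore the primed words.

Let $F_\epsilon(x)$ be the least $y\ge0$ with $B_\epsilon(y)=A_\epsilon(x)$. This map is nondecreasing. If $y=F_\epsilon(x)$, then any point of $(x,x+1)\times(y,y+1)$ can be added to the increasing subsequence with letter $\epsilon$. Put
\[
F=F_0F_1\quad\text{if }p=2,\qquad F=F_0'F_0F_1'F_1\quad\text{if }p=4.
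\]
Given $x_1$, let $x_2,\dots,x_{p+1}=F(x_1)$ be its successive images. If $x_{p+1}=x_1$, choose distinct $\xi_s\in(x_s,x_s+1)$ and extend $\sigma$ by
\[
\xi_1\mapsto\xi_2\mapsto\xi_1,\qquad\text{respectively}\qquad \xi_1\mapsto n+1-\xi_2\mapsto\xi_3\mapsto n+1-\xi_4\mapsto\xi_1.
\]
After relabelling, this inserts a $p$-cycle and preserves avoidance. We call $(x_1,\dots,x_p)$ a \emph{slot}. Slots in disjoint subintervals of $[0,n/3]$ can be used simultaneously, because the added points of each monotone subsequence are then in the correct order among themselves.

Let $H=\lceil n^{2/3}\rceil$, and choose $M\asymp n^{1/3}$ disjoint windows of length $50H$ in $[0,n/3]$. If $(a,b)$ is uniform on $\{0,1\}^{2n}$, the first $n/3$ letters of $a,b,a',b'$ are independent. We claim that, given the letters before a window, the window contains a slot with probability at least $c$, provided that $h,h'\in[0,H]$ at its start.

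Write $A_1(x)=x/2+\alpha(x)$ and $B_1(x)=x/2+\beta(x)$. Then $y=F_1(x)$ satisfies $y=x+2\alpha(x)-2\beta(y)$, and $y=F_0(x)$ satisfies $y=x-2\alpha(x)+2\beta(y)$. Therefore $\frac12(F(x_1)-x_1)$ equals
\begin{equation}\label{eq:mismatch}
\begin{aligned}
&[\alpha(x_1)-\alpha(x_2)]+[\beta(x_3)-\beta(x_2)]&&(p=2),\\
&[\alpha(x_1)-\alpha(x_3)]+[\beta(x_4)-\beta(x_2)]+[\alpha'(x_2)-\alpha'(x_4)]+[\beta'(x_5)-\beta'(x_3)]&&(p=4).
\end{aligned}
\end{equation}
By prescribing a bounded number of letters that raise the heights, we reach a position $t$ at which $d=h(t)+h'(t)$ exceeds a large constant. By Donsker's theorem, the following holds on $[t,t+20d]$ with probability at least $c$. The increments of $\beta,\alpha',\beta'$ from $t$ stay within $\sqrt d$ of zero. The increment of $\alpha$ stays within $\sqrt d$ of the function with slope $-10/\sqrt d$ on the first half of the interval and slope $10/\sqrt d$ on the second half.

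On this event, if $t+3d\le x_1\le t+13d$, each of the maps above moves its argument by $\pm2h(t)+O(\sqrt d)$, or by $\pm2h'(t)+O(\sqrt d)$ if it is primed. Thus all $x_s$ lie in $[x_1-d,x_1+3d]$, and the second argument of $\alpha$ in \eqref{eq:mismatch} exceeds $x_1+d$. The first bracket is at least $8\sqrt d$ for $x_1=t+3d$ and at most $-8\sqrt d$ for $x_1=t+13d$. The other brackets total at most $6\sqrt d$ in absolute value. So the nondecreasing map $F$ sends the integers of $[t+3d,t+13d]$ into themselves, and it has a fixed point there. This proves the claim.

By the claim and the Chernoff bound, and since $\Prob(\max h>H)\le e^{-cH^2/n}$, all but $4^ne^{-cn^{1/3}}$ canonical pairs have slots in at least $X\asymp n^{1/3}$ windows. Suppose that $Y$ of these give permutations with no $p$-cycle. Inserting cycles at $j$ of $X$ such slots gives $Y\binom Xj$ distinct permutations, since deleting the $p$-cycles recovers $\sigma$ and the slots. Hence $Y\binom Xj\le4^{n+pj}$. Taking $j=\lfloor X/(4^pe)\rfloor$ gives $Y\le4^ne^{-j}$.
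\end{proof}

\subsection{The other four patterns}

\begin{lemma}\label{lem:upother}
For large $n$, at most $4^ne^{-cn^{1/7}}$ elements of $\Av_n(231)$ have no fixed point, and at most $4^ne^{-cn^{1/7}}$ elements of $\Av_n(213)$ have no cycle of length one or two.
\end{lemma}

\begin{proof}
Read the letters $\sU,\sD$ of a word $w$ as opening and closing parentheses. Call $(p,q)$ a \emph{point} of $w$ if the $p$th $\sU$ is matched with the $q$th $\sD$, and a \emph{leaf} if these two letters are also adjacent. By the standard stack encoding, the sets of points of the Dyck words of length $2n$ are the graphs of the elements of $\Av_n(231)$. Setting $\sigma(p)=n+1-q$ instead gives $\Av_n(213)$.

For $231$, let $w'=\sU\sD\sU\sD\cdots$. A common point of $w$ and $w'$ is a fixed point. For $213$, let $w'$ be $w$ reversed, with $\sU$ and $\sD$ exchanged. A common point $(p,q)$ then gives $\sigma(p)=n+1-q$ and $\sigma(n+1-q)=p$. So it suffices to count the Dyck words for which $w$ and $w'$ have no common point.

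Choose $w$ uniformly among all $4^n$ words, and put $H=\lceil n^{4/7}\rceil$. Its height exceeds $H$ with probability at most $e^{-cn^{1/7}}$. In a Dyck word, the first $n/2$ letters $\sU$ lie in the first half. We use only the first halves of $w$ and $w'$, so we may treat them as the beginnings of two independent infinite words.

Reveal both words up to their $p_0$th $\sU$, and suppose that both heights lie in $[1,H]$. We claim that with conditional probability at least $cH^{-1/2}$, a common point appears before their $(p_0+2H)$th letters $\sU$. Let $q_0$ and $q_0'$ be the numbers of letters $\sD$ revealed. We may assume $\Delta=q_0'-q_0\ge0$. This is automatic for $231$ and follows by symmetry for $213$. Note that $\Delta\le H$. If $\Delta$ is bounded, the continuations $\sD^{\Delta+1}\sU\sD$ and $\sD\sU\sD$ produce a common point with probability at least $c$.

Otherwise put $L=\lfloor\Delta/10\rfloor$. With probability at least $1/2$, the word $w'$ has at least $L/3$ leaves $(p,q)$ with $p_0<p\le p_0+L$ and $q_0'<q\le q_0'+2L$. Condition on these leaves. For each of them, let $q_p$ count the letters $\sD$ before the $p$th $\sU$ of $w$. Let $E_p$ be the event that $q_p\le q_0+2L$ and that $(p,q)$ is a point of $w$.

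The first requirement has probability at least $1/2$, and it puts $s=q-q_p$ in $[\Delta-2L,\Delta+2L]$. The second asks for the $p$th $\sU$ to be followed by a Dyck word of length $2s-2$ and then a $\sD$. Its conditional probability is $\frac1s\binom{2s-2}{s-1}2^{1-2s}\ge c\Delta^{-3/2}$.

The events $E_p$ are disjoint. Indeed $s>L$, so on $E_p$ every later $\sU$ with index at most $p_0+L$ is matched before the $q$th $\sD$, whereas the later leaves of $w'$ have second coordinate greater than $q$. So the union of these events has probability at least $cL\Delta^{-3/2}\ge cH^{-1/2}$. Since $L+s<2H$, the claim follows.

Repeating the trial $\lfloor n/(5H)\rfloor$ times bounds the probability of failure by $\exp(-cnH^{-3/2})\le e^{-cn^{1/7}}$.
\end{proof}

\section{Lower bound for cycles avoiding a monotone pattern}

We treat $321$ and $123$ together. Fix $r\in\{1,2\}$. A \emph{site} is an element of $(\mathbb Z/r\mathbb Z)\times\{1,\dots,N\}$, so the sites form $r$ rows. An $r$-tuple $(\pi_s)$ of elements of $\Av_N(321)$ defines a permutation of the sites by
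\[
\Pi(s,i)=(s+1,\pi_s(i)).
\]
Let $\cyc(\Pi)$ be its number of cycles, and let $Z^{(r)}_N$ count the tuples with $\cyc(\Pi)=1$. Thus $Z^{(1)}_N=Z_N(321)$.

\begin{lemma}\label{lem:glue}
We have $Z^{(r)}_{N+N'}\ge Z^{(r)}_NZ^{(r)}_{N'}\ge1$ and $Z_n(123)\ge Z^{(2)}_{\lfloor n/2\rfloor}$.
\end{lemma}

\begin{proof}
Colour a permutation so that the two colour classes are both increasing, or both decreasing. Exchanging adjacent entries of different colours preserves this property. If the two positions lie in different cycles, the exchange merges those cycles.

Given two tuples, form the direct sums $\pi_s\oplus\pi_s'$. The two summands can be coloured independently, so in one row we may exchange the entries at $N$ and $N+1$. This is an injection, and $Z_1^{(r)}=1$, which proves the first assertion.

Now let $N=\lfloor n/2\rfloor$. For $i\le N$ put $\sigma(i)=n+1-\pi_0(i)$ and $\sigma(n+1-i)=\pi_1(i)$. If $n$ is odd, fix the middle point. Then $\sigma$ avoids $123$, and apart from that point its cycles are those of $\Pi$. The middle point is a skew summand and can take either colour, so one exchange removes it as a cycle.
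\end{proof}

For $0\le k\le2K$ put $\kappa_k=\min(k,2K-k)$, and let $N_K=4\sum_k\kappa_k^2$. This is a cubic polynomial in $K$. Our goal is the following estimate.

\begin{lemma}\label{lem:key}
For all large $K$ and $N=N_K$, we have $Z_N^{(r)}\ge4^{rN}\exp(-CK\log^{12}K)$.
\end{lemma}

Until this is proved, $K$ is large, $N=N_K$, $n=rN$ is the number of sites, and $\ell=\lceil\log K\rceil$.

\subsection{Heuristics and main idea}

At height $h$, the permutation $\pi_{a,b}$ moves a point by about $2h$ to the right or to the left, with an error of order $\sqrt h$. Reaching height $h$ has probability roughly $\exp(-h^2/n)$. Section 3 suggests that avoiding short cycles there costs a further factor $\exp(-n/h)$. The two balance at $h=n^{2/3}$. The difficulty is to avoid cycles of all the other lengths at essentially the same cost.

We cut each row into blocks of length about $2h$, and call the relative position inside a block its \emph{phase}. A small bias in the letters makes each step of $\Pi$ advance the phase slightly. If all blocks are read in parallel, in order of phase, then $\Pi$ becomes a network of queues that repeatedly riffle their contents together.

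Following a single cycle through this network is hard, because the cycle keeps returning to letters it has already used. A determinant identity removes this dependence. It bounds the number of cycles in terms of a random walk that crosses the network only once. We estimate that walk and conclude that $\Pi$ often has few cycles. Finally we merge those cycles into one.

\subsection{The random model}

A \emph{configuration} assigns letters $a$ and $b$ to every site. The permutation $\pi_s$ is built from the word $a$ of row $s$ and the word $b$ of row $s+1$. The \emph{arc} from row $s$ with letter $\epsilon$ and rank $u$ has its tail at the $u$th letter $\epsilon$ of the first word, and its head at the $u$th letter $\epsilon$ of the second.

Put $h_k=2\kappa_k^2$. Put $m_k=2\ell\kappa_k$ if $\kappa_k\ge\ell^2$, and $m_k=0$ otherwise. Cut each row into blocks $k=0,\dots,2K-1$ of even lengths $g_k=h_k+h_{k+1}+m_{k+1}-m_k$, which sum to $N$. In each block choose the two words uniformly, all choices being independent, subject to the following nonnegative letter counts:
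\[
\begin{array}{c|cc}
&\text{ones}&\text{zeros}\\\hline
a&h_{k+1}-m_k&h_k+m_{k+1}\\
b&h_k-m_k&h_{k+1}+m_{k+1}
\end{array}
\]
The height at the start of block $k$ is $h_k$, and $b$ has at most $h_k$ ones in that block. So the height is nonnegative, and each arc with letter $1$ ends in a later block than it starts in. The pairs of words are therefore canonical, and distinct configurations give distinct $\Pi$. Since $\binom gj\ge2^g(g+1)^{-1}e^{-C(2j-g)^2/g}$, the number of configurations in the model is at least
\begin{equation}\label{eq:entropy}
4^ne^{-CK\ell^2}.
\end{equation}

Group the sites of each block into consecutive pairs, called \emph{cells}. The $j$th cell of block $k$, and its two sites, have \emph{phase} $2j/g_k$ and \emph{coordinate} $k+2j/g_k$. A block is \emph{central} if $\kappa_k\ge\ell^6$. The other blocks contain $O(\ell^{18})$ sites in all.

Let $G$ be the event that, in every block with $\kappa_k\ge\ell^5$ and for both words,
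\begin{enumerate}[label=(G\arabic*)]
\item the number of ones in each initial string of cells is within $\ell\kappa_k/10$ of its mean;
\item each string of at least $\ell^2$ consecutive cells has a proportion of ones in $[0.4,0.6]$.
\end{enumerate}
Hoeffding's inequality for sampling without replacement gives $\Prob(G^c)\le e^{-c\ell^2}$.

For the two words defining $\pi_s$, let $A_\epsilon[\theta]$ and $B_\epsilon[\theta]$ count the letters $\epsilon$ with coordinate at most $\theta$. By the table, both $A_1[\theta]-B_1[\theta+1]$ and $A_0[\theta]-B_0[\theta-1]$ equal $m_k$ at $\theta=k$. Between integers their means are linear, up to $O(1)$. So if $\theta=k+O(1)$ and $\kappa=(1+o(1))\kappa_k\ge\ell^6/2$, condition (G1) gives
\begin{equation}\label{eq:queue}
A_1[\theta]-B_1[\theta+1]\in[\ell\kappa,3\ell\kappa],\qquad A_0[\theta]-B_0[\theta-1]\in[\ell\kappa,3\ell\kappa].
\end{equation}
The blocks concerned have $(2+o(1))\kappa^2$ cells. Together with (G2), this shows that on $G$ an arc with tail at such a coordinate $\theta$ has its head at
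\begin{equation}\label{eq:advance}
\theta\pm1+\eta,\qquad\text{where }c\ell/\kappa\le\eta\le C\ell/\kappa .
\end{equation}

\subsection{A determinant identity}

Let $\cG$ be the $\sigma$-field generated by all letters $a$ and by the sums of $b$ over cells. It determines the event $G$, the tail of each arc, and the cell that contains its head. A cell whose two letters $b$ differ is a \emph{switch}. Given $\cG$, the two incoming arcs of a switch are joined to its two outgoing arcs in either of the two ways, with equal probabilities and independently of the other switches. At all other cells the joining is determined.

Order all cells by phase, breaking ties in a fixed way. An arc is \emph{backward} if its head cell is no later than its tail cell. Start with the set $W_0$ of backward arcs and process the cells in order, each time replacing the two incoming arcs by the two outgoing arcs. Let $W_\varphi$ be the set obtained after the cells of phase at most $\varphi$. Then $W_1=W_0$.

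Each step is a bijection, and the composite is a permutation $\rho$ of $W_0$. It follows $\Pi$ from one backward arc to the next. Every cycle of $\Pi$ has a backward arc, so $\cyc(\rho)=\cyc(\Pi)$.

Let $R$ be the conditional expectation, given $\cG$, of the matrix of $\rho$. Then $R=R_1R_2R_3$, where the factors correspond to the phases $(0,\frac14]$, $(\frac14,\frac12]$ and $(\frac12,1]$. These are doubly stochastic matrices. They carry mass along the arcs and average the two incoming masses at each switch. We write $\|\cdot\|$ for the Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix.

\begin{lemma}\label{lem:det}
We have $\E[2^{-\cyc(\Pi)}\mid\cG]\ge(2n)^{-\|R_1\|\,\|R_2\|}$.
\end{lemma}

\begin{proof}
The matrix of $\rho$ is a product of fixed permutation matrices and one factor $I-\xi ww^{\mathsf T}$ for each switch. Here $w$ is a difference of two basis vectors, and the $\xi$ are independent fair bits. Each $\xi$ enters through a perturbation of rank one, so $\det(I-z\rho)$ is affine in each $\xi$ separately. Taking expectations replaces every $\xi$ by $\frac12$. Thus for $0<z<1$,
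\begin{equation}\label{eq:det}
\E\Bigl[\prod_{\gamma\text{ cycle of }\rho}(1-z^{|\gamma|})\Bigm|\cG\Bigr]=\det(I-zR)=\exp\Bigl(-\sum_{j\ge1}\frac{z^j}j\tr R^j\Bigr).
\end{equation}
Doubly stochastic matrices are Euclidean contractions, so $\tr R^j\le\|R_1\|\,\|R_2\|$ for all $j\ge1$ by the Cauchy--Schwarz inequality. Now take $z=1-1/(2n)$, for which $1-z^{|\gamma|}\le\frac12$.
\end{proof}

The first equality in \eqref{eq:det} is a version of the BEST theorem on Eulerian circuits \cite{BEST}.

\subsection{Estimation of the averaged shuffle}

\begin{lemma}\label{lem:mix}
For $i=1,2$, we have $\E[\|R_i\|^2\mathbf 1_G]\le CK\ell^8$.
\end{lemma}

\begin{proof}
On $G$ and for $\varphi\le\frac12$, the arcs of $W_\varphi$ with heads in a given central block $k$ form two \emph{queues}. One has letter $1$ and ranks in $(B_1[k+\varphi],A_1[k-1+\varphi]]$. The other has letter $0$ and ranks in $(B_0[k+\varphi],A_0[k+1+\varphi]]$. Their lengths are bounded by \eqref{eq:queue}. The \emph{depth} of an arc is its place in its queue, counted from the lowest rank.

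The rows of $R_i$ are probability vectors, and only $O(\ell^{18})$ of them are indexed by arcs outside these queues. So fix the initial phase $\varphi_0\in\{0,\frac14\}$, a queue into a central block $k$, and a depth at most $3\ell\kappa$, where $\kappa=\kappa_k$. Let $v$ be the corresponding row of $R_i$, or zero if there is no such arc. It suffices to prove
\begin{equation}\label{eq:row}
\E[\|v\|^2\mathbf 1_G]\le C\ell^7/\kappa .
\end{equation}

\emph{An adapted process.} Put $T=\lfloor\kappa/\ell^3\rfloor$, and let time $j$ correspond to phase $\varphi_0+jT/(2\kappa^2)$, as long as this is at most $\varphi_0+\frac14$. Let $\cF_j$ be generated by all letters $a$ and by the letters $b$ read up to time $j$.

Start a unit mass on the chosen arc and pass it through the queues, averaging at switches. Set the mass to zero as soon as (G1) or (G2) fails for the words $a$ or for the part of the words $b$ already read. The resulting vector $v_j$ is $\cF_j$-measurable, $X_j=\|v_j\|^2$ is nonincreasing, and $\|v\|^2\le X_j$ on $G$.

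By \eqref{eq:queue}, mass waits in each queue for a phase of at least $c\ell/\kappa$. Hence it travels through $O(\kappa/\ell)$ blocks, and each block $k'$ that it can reach has $\kappa_{k'}=(1+o(1))\kappa$. We consider only these blocks, to which the description by queues also applies. In one time step, $(1+o(1))T$ cells are read in each of them. By (G2), each queue then loses between $0.7T$ and $1.3T$ arcs.

Let $\mathcal I=[T/2,3T]$, and let $Y_j$ be the sum of the squared masses at depths in $\mathcal I$ at time $j$. Put $D=\lceil5\ell\kappa/T\rceil$. On $G$, an arc at depth less than $T/2$ was in $\mathcal I$ one step earlier, and every other arc reaches $\mathcal I$ within $D$ steps. The mass of an arc does not change while it waits. Therefore
\begin{equation}\label{eq:cover}
X_{j+1}\le Y_j+Y_{j+1}+\cdots+Y_{j+D+1}\qquad\text{on }G.
\end{equation}

\emph{Loss of norm.} Suppose that the process is alive at time $j$. For a given block, let $f_1(u)$ and $f_0(u)$ be the masses at depth $u$ in its two queues. Call $(u,u')$ \emph{admissible} if $u,u'\in\mathcal I$ have the same parity and $|u-u'|\le2\sqrt T$.

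At least $\kappa^2$ letters $b$ of the block are unread, and by (G1) their proportion of ones is $\frac12+O(\ell/\kappa)$. Since $T\ell/\kappa\to0$, each continuation of length $q\le6T$ has conditional probability $(1+o(1))2^{-q}$. The arc at depth $u$ with letter $1$ meets the arc at depth $u'$ with letter $0$ at a switch if the next $u+u'-2$ letters contain exactly $u-1$ ones and the following two letters differ. For an admissible pair, this has conditional probability
\[
(1+o(1))\binom{u+u'-2}{u-1}2^{-(u+u'-1)}\ge\frac c{\sqrt T}.
\]
Such a meeting takes place within four time steps, and it lowers the squared norm by $\frac12(f_1(u)-f_0(u'))^2$. The pairs that meet are disjoint, so the sum of these losses is also a lower bound if the process is killed in the meantime. Writing $x_j=\E X_j$, we obtain
\begin{equation}\label{eq:loss}
x_j-x_{j+4}\ge c\E\cE_j,\qquad\text{where }\cE_j=\frac1{\sqrt T}\sum_{\text{blocks}}\ \sum_{(u,u')\text{ admissible}}(f_1(u)-f_0(u'))^2.
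\end{equation}

\emph{A Poincar\'e inequality.} We use the method of canonical paths \cite{DS}. Fix a block and a parity. Let $V$ be the set of arcs in its two queues whose depths lie in $\mathcal I$ and have this parity, so $|V|\asymp T$. Write $f$ for the mass on $V$.

Cut $\mathcal I$ into intervals with lengths between $\sqrt T/2$ and $\sqrt T$. Join any $x,y\in V$ by a path of $O(\sqrt T)$ admissible pairs that alternates between the queues and crosses these intervals in order, visiting each at most three times. Choose each intermediate arc independently and uniformly in its queue and interval. Summed over $x$ and $y$, the probability of using a given pair is $O(T)$. By the Cauchy--Schwarz inequality,
\[
2|V|\sum_Vf^2-2\Bigl(\sum_Vf\Bigr)^2=\sum_{x,y\in V}(f(x)-f(y))^2\le CT^{3/2}\sum_{(u,u')\text{ admissible}}(f_1(u)-f_0(u'))^2.
\]
The total mass is at most one. Summing over parities and blocks therefore gives
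\begin{equation}\label{eq:poincare}
Y_j\le CT\cE_j+C/T.
\end{equation}

\emph{Iteration.} Combining \eqref{eq:cover}, \eqref{eq:loss}, \eqref{eq:poincare} and the bound on $\Prob(G^c)$, we find
\[
x_{j+D+5}\le x_{j+1}\le CT(x_j-x_{j+D+5})+CD/T.
\]
So every $D+5$ steps, the positive part of $x_j-CD/T$ is multiplied by at most $1-1/(1+CT)$. This can be repeated at least $c\kappa^2/(TD)\ge c\ell^2T$ times. The final value of $x_j$ is thus at most $CD/T+e^{-c\ell^2}\le C\ell^7/\kappa$, which proves \eqref{eq:row}.
\end{proof}

\subsection{From few cycles to one cycle}

\begin{proof}[Proof of Lemma \ref{lem:key}]
By Lemma \ref{lem:mix} and Markov's inequality, with probability at least $\frac12$ the event $G$ holds and $\|R_1\|\,\|R_2\|\le CK\ell^8$. Lemma \ref{lem:det} then gives $\E[2^{-\cyc(\Pi)}\mathbf 1_G]\ge2^{1-J}$ for some integer $J\asymp K\ell^9$. Hence
\[
\Prob(G\text{ holds and }\cyc(\Pi)\le J)\ge2^{-J}.
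\]

Start from a configuration in this event. A \emph{break} is a pair of adjacent sites in a row that lie in different cycles. While some break has two different letters $a$, exchange these letters. Each exchange merges two cycles, so fewer than $J$ exchanges occur. Call the final words $a^*$ and the final permutation $\Pi^*$. Then $a^*$ is constant on every break of $\Pi^*$. Also $(\Pi^*)^{-1}$ and $\Pi^{-1}$ differ on at most $2J$ sites, which we call \emph{exceptional}.

Each $\Pi^*$ arises from at most $n^J$ permutations $\Pi$. By \eqref{eq:entropy}, the number of distinct $\Pi^*$ is at least
\begin{equation}\label{eq:many}
4^ne^{-CK\ell^{10}}.
\end{equation}

We show by an encoding argument that most of them have few breaks. Suppose that $\Pi^*$ has $t$ breaks. Number its cycles, and label each site by the number of its cycle. Divide the phases into $\ell^4$ equal bands, and choose a band that contains at most $t/\ell^4$ breaks. Visit the sites in cyclic order of phase, beginning with this band and taking the two sites of a cell from left to right. Record the following data.
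\begin{enumerate}
\item The words $b$ and the chosen band.
\item For each block, the numbers of ones of $a^*$ in its row before the block and before its first visited site.
\item The locations of the exceptional sites, and the labels of all sites that are exceptional, lie in the band, or lie in a noncentral block.
\item The letters $a^*$ in visiting order, omitting the right site of each break whose left site has already been visited.
\end{enumerate}

These data determine $a^*$. Indeed, suppose that the labels and letters of all previously visited sites are known. If the label of the current site is not given by (c), then \eqref{eq:advance} shows that its preimage has already been visited, because $\eta\le C\ell^{-5}<\ell^{-4}$. That preimage is identified by its letter and rank, using (a) and (b), and this gives the label. If the left neighbour has been visited and has a different label, we copy its letter. Otherwise we read the letter from (d).

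At most two sites in each block are visited before their left neighbours, so (d) has at most $n-t+O(K)$ letters. The labels in the band form at most $t/\ell^4+O(K)$ constant runs, and each run is specified by $O(\ell)$ bits. Hence the number of $\Pi^*$ with $t$ breaks is at most
\[
4^n\,2^{-t}\exp\bigl(C\ell J+Ct/\ell^3\bigr).
\]
The sum of this over $t\ge t_0=K\ell^{11}$ is at most $4^n2^{-t_0/2}$, which is less than half of \eqref{eq:many}.

A permutation $\Pi^*$ with fewer than $t_0$ breaks is determined by the labels of its sites and the standardizations of its cycles. There are at most $n^{2(t_0+r)}$ choices for the labels. A cycle with $N_i$ sites in each row standardizes to a tuple counted by $Z^{(r)}_{N_i}$, and $\prod_iZ^{(r)}_{N_i}\le Z^{(r)}_N$ by Lemma \ref{lem:glue}. Therefore
\[
\tfrac12\,4^ne^{-CK\ell^{10}}\le n^{2(t_0+r)}Z_N^{(r)},
\]
which proves the lemma.
\end{proof}

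\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:tech}]
Inversion gives $Z_n(231)=Z_n(312)$, and conjugation by $\delta_n$ gives $Z_n(132)=Z_n(213)$. So the upper bounds follow from Lemmas \ref{lem:upmono} and \ref{lem:upother}. The lower bound in \eqref{eq:nonmono} is Lemma \ref{lem:blocks} with $d=\lfloor n^{1/4}\rfloor$, since $|\Av_d(\tau)|\ge4^dd^{-C}$.

For \eqref{eq:mono}, let $N$ be any large integer. Subtracting the largest $N_K\le N$ leaves $O(N^{2/3})$. After at most three such subtractions the remainder is $O(N^{8/27})=o(N^{1/3})$. Lemmas \ref{lem:glue} and \ref{lem:key} now give $Z_N^{(r)}\ge4^{rN}\exp(-CN^{1/3}\log^{12}N)$. Take $r=1$ for $321$. For $123$, take $r=2$ and use Lemma \ref{lem:glue} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $321$, the first assertion follows from \eqref{eq:mono}. Otherwise Lemma \ref{lem:blocks} gives $\liminf Z_n(\tau)^{1/n}\ge|\Av_d(\tau)|^{1/d}$, and we let $d\to\infty$.

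Suppose now that $\tau$ is not a direct sum. One of the $m$-cycles $23\cdots m1$ and $m12\cdots(m-1)$ avoids $\tau$, so $Z_m(\tau)\ge1$ for all $m$. Hence for each $0<L<L(\tau)$ there is an $\varepsilon>0$ with $Z_m(\tau)\ge\varepsilon L^m$ for all $m$. Let $\lambda_1,\dots,\lambda_j$ be the cycle lengths of $\mathcal C_n$. Taking direct sums gives
\[
|\mathcal C_n\cap\Av_n(\tau)|\ge\prod_iZ_{\lambda_i}(\tau)\ge\varepsilon^jL^n.
\]
Since $j=o(n)$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The limit is immediate from Theorem \ref{thm:tech}. For the rest we follow the approach of Garrabrant and Pak \cite{GP}, which rests on the following theorem of Chudnovsky, Chudnovsky and Katz (see \cite{An}). If $(b_n)$ is a P-recursive integer sequence of at most exponential growth, then $f(z)=\sum b_nz^n$ satisfies a nontrivial linear differential equation with polynomial coefficients whose singular points are all regular.

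Suppose that $(b_n)$ is as in the statement. By Theorem \ref{thm:tech}, $f$ has radius of convergence $\frac14$, and $4^{-n}b_n$ decays faster than every power of $n$. So every derivative of $f$ is bounded on $|z|<\frac14$. Near a point $\zeta$ with $|\zeta|=\frac14$, regularity expresses $f$ as a finite sum of terms $(z-\zeta)^\lambda\log^m(z-\zeta)\,g(z)$ with $g$ holomorphic. If such a sum is not holomorphic at $\zeta$, then one of its derivatives is unbounded as $z\to\zeta$. Thus $f$ extends holomorphically to a larger disc, which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEST} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951).

\bibitem{An} Y. Andr\'e, \emph{G-functions and Geometry}, Vieweg, 1989.

\bibitem{AE} K. Archer and S. Elizalde, Cyclic permutations realized by signed shifts, \emph{J. Comb.} 5 (2014).

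\bibitem{Ar} R. Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999).

\bibitem{BC} M. B\'ona and M. Cory, Cyclic permutations avoiding pairs of patterns of length three, \emph{Discrete Math. Theor. Comput. Sci.} 21 (2019).

\bibitem{DFH} P. Diaconis, J. Fulman and S. Holmes, Analysis of casino shelf shuffling machines, \emph{Ann. Appl. Probab.} 23 (2013).

\bibitem{DMP} P. Diaconis, M. McGrath and J. Pitman, Riffle shuffles, cycles, and descents, \emph{Combinatorica} 15 (1995).

\bibitem{DS} P. Diaconis and D. Stroock, Geometric bounds for eigenvalues of Markov chains, \emph{Ann. Appl. Probab.} 1 (1991).

\bibitem{Du} V. Dubach, A geometric approach to conjugation-invariant random permutations, arXiv:2402.10116.

\bibitem{ET} S. Elizalde and J. M. Troyka, Exact and asymptotic enumeration of cyclic permutations according to descent set, arXiv:1710.05103.

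\bibitem{FK} V. F\'eray and M. S. Kammoun, Asymptotic normality of pattern counts in conjugacy classes, \emph{Electron. J. Probab.} 29 (2024).

\bibitem{FKL} J. Fulman, G. B. Kim and S. Lee, Central limit theorem for peaks of a random permutation in a fixed conjugacy class of $S_n$, arXiv:1902.00978.

\bibitem{GP} S. Garrabrant and I. Pak, Words in linear groups, random walks, automata and P-recursiveness, \emph{J. Comb. Algebra} 1 (2017).

\bibitem{GR} I. M. Gessel and C. Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993).

\bibitem{HRS} C. Hoffman, D. Rizzolo and E. Slivken, Pattern-avoiding permutations and Brownian excursion, Part II: fixed points, \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{Hu} B. Huang, An upper bound on the number of $(132,213)$-avoiding cyclic permutations, \emph{Discrete Math.} 342 (2019).

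\bibitem{KL} G. B. Kim and S. Lee, Central limit theorem for descents in conjugacy classes of $S_n$, \emph{J. Combin. Theory Ser. A} 169 (2020).

\bibitem{La} R. P. Laudone, Characterizing avoidance in cycles via vincular patterns, preprint, 2025.

\end{thebibliography}

\end{document}
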